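\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\p}{\mathfrak p}
\newcommand{\half}{\frac12}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\title{The Hasse-Davenport product relation for $\epsilon$-factors\\ and local coefficients in the wild cases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Szpruch's $p$-adic Hasse-Davenport product relation to residual characteristic $2$ and to degrees divisible by $p$. We then prove its representation theoretic form for the $n$-fold cover of $SL_2(F)$, for all $n$ and $p$, above an explicit bound on the conductor, and we show that this bound is optimal. Apart from finitely many triples consisting of a field, a degree and a conductor, the relation is exact. For the remaining triples it holds up to a root of unity, which we determine when $p$ is odd.
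\end{abstract}

\section{Introduction}

Let $\K$ be a field with $q$ elements, let $d$ divide $q-1$, and write $G(\chi',\psi')=\sum_{x\in\K^*}\chi'(x)\psi'(x)$ for the Gauss sums of $\K$. Davenport and Hasse \cite{HD} proved that if $\chi'^d\ne1$ then
\begin{equation}\label{hd}
\prod_{\eta^d=1}G(\chi'\eta,\psi')=G(\chi'^d,\psi'_d)\prod_{\eta^d=1,\ \eta\ne1}G(\eta,\psi'),
\end{equation}
where $\psi'_d(x)=\psi'(dx)$. Szpruch \cite{Sz} carried this relation over to a $p$-adic field $F$ in two forms. The first is a product formula for Tate $\epsilon$-factors. The second, which he regards as the true analog of \eqref{hd}, expresses the determinant of a local coefficients matrix for the $n$-fold cover of $SL_2(F)$ in terms of a $\gamma$-factor and a Plancherel measure. Both assume that $p$ is odd and prime to the degree, and the second also assumes that $4\nmid n$. We determine what is true without these assumptions.

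Let $v$ be the valuation of $F$, let $e=v(p)$, and denote the conductors of $\chi$ and $\psi$ by $a(\chi)$ and $\nu$. Suppose that $\mu_d\subseteq F$ and put
$$e_d=\begin{cases} e/(p-1) & p\mid d;\\ 0 & p\nmid d.\end{cases}$$
For $d>1$, the inequality $a>e_d$ says that the $d^{th}$ roots of $1$ are distinct modulo the $a^{th}$ power of the maximal ideal. Our first result, Theorem \ref{main}, states that for every $p$ and every odd $d$, if $a(\chi^d)>e_d$ then
\begin{equation}\label{first}
\prod_{\eta\in J}\epsilon(1-s,(\chi\eta)^{-1},\psi)=\kappa\Bigl(q^{\frac{d-1}2(\nu-a(\chi))}\,\epsilon(1-ds,\chi^{-d},\psi_d)\Bigr)^{|d|^{-1/2}}.
\end{equation}
Here $J$ is a suitable group of $d|d|^{-1/2}$ characters. The constant $\kappa$ equals $1$ with a single exception: for $F=\Q_3(\mu_3)$, $d=3$ and $a(\chi^3)=3$ it is a primitive cube root of $1$.

For the second form, let $n$ be arbitrary, with $\mu_n\subseteq F$, and let $d=n/\gcd(n,2)$. Let $\sigma$ be a genuine irreducible representation of the torus in the $n$-fold cover of $SL_2(F)$, and assume that its linear character $\omega$ is ramified. Denote by $D_o(\sigma,s,\psi)$ the determinant of its local coefficients matrix and by $\mu(\sigma,s)$ its Plancherel measure. In Theorem \ref{det} we prove that if $a(\omega)>e_d$ then
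\begin{equation}\label{second}
D_o(\sigma,s,\psi)=\kappa\Bigl(\mu(\sigma,s)^{\frac{1-d}2}\,\gamma(\sigma,s,\psi)\Bigr)^{|d|^{-1/2}}.
\end{equation}
For $4\nmid n$, $\gamma(\sigma,s,\psi)$ is the $\gamma$- or $\widetilde\gamma$-factor used in \cite{Sz}. For $4\mid n$ it is, up to an explicit sign, the Tate $\gamma$-factor of a square root of $\omega$. Again $\kappa=1$, apart from the exception above and possibly finitely many conductors over the dyadic fields of degree at most $8$. For these we only show that $\kappa$ is a root of $1$ of $2$-power order.

The bound on the conductor cannot be lowered. In Theorem \ref{degree} we compute the degree of $D_o(\sigma,s,\psi)$ in $q^{s}$. For odd $p$ it follows that the two sides of \eqref{second} are proportional if and only if $a(\omega)>e_d$. We also confirm the expectation, stated at the end of \cite{Sz}, that the corresponding formula for $GL_2(F)$ holds with no sign when $4\mid n$; see Corollary \ref{gl}.

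The unramified tame cases of these determinants were computed in \cite{GSS} and \cite{GSS2}. For $4\nmid n$ the matrices themselves were described in \cite{Sz19}, also when $p\mid n$. Kahn \cite{Kahn} compared the local constants of $\chi$ and $\chi^d$ for $d$ prime to $p$, and for $d=p$ over unramified extensions of $\Q_p$. Products over a cyclic group of twists also occur in Langlands's first main lemma, see \cite{Ueda}, where they are compared with an $\epsilon$-factor over an extension field. We use the stationary phase formula of Lamprecht and Tate, and the idea, found in Deligne and Henniart \cite{DH}, that $\epsilon$-factors depend polynomially on a twist. When $p\mid d$ the individual factors in \eqref{first} differ from one another by roots of $1$ of $p$-power order. The main point is that these cancel in the product, by an argument of Chevalley-Warning type.

Section \ref{prel} collects the required facts on units, symbols and local factors. Section \ref{comp} contains the cancellation argument, and Section \ref{mainsec} the product relation. Section \ref{app} treats the covering groups and ends with the cases we leave open.

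\section{Preliminaries and preparations}\label{prel}

\subsection{General notation}
Let $F$ be a finite extension of $\Q_p$ with ring of integers $O$, maximal ideal $\p=\varpi O$ and residue field $\K$ of order $q=p^f$. Put $|x|=q^{-v(x)}$, $U=O^*$ and $U^i=1+\p^i$. For odd $p$, $\eta_\K$ is the quadratic character of $\K^*$. Characters of $F^*$ need not be unitary, and $\chi_s=\chi|\cdot|^s$. We fix a non-trivial character $\psi$ of $F$, and $\p^\nu$ is the largest ideal in its kernel. We write $\psi_x(y)=\psi(xy)$ and $d^*_\psi x=d_\psi x/|x|$, where $d_\psi x$ is self dual. We shall often use
\begin{equation}\label{binom}
v\Bigl(\binom Dl y^l\Bigr)\ge v(D)-v(l)+l\,v(y)\qquad(1\le l\le D).
\end{equation}

\subsection{Units and the Hilbert symbol}
Suppose that $\mu_n\subseteq F$. We view the Hilbert symbol $(\cdot,\cdot)=(\cdot,\cdot)_n$ as complex valued through a fixed embedding of $\mu_n$. Let $p^r$ be the $p$-part of $n$. If $r\ge1$ we set
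$$e'=\frac e{p-1},\qquad L=e'+re .$$
Then $p^{r-1}\mid e'$ and $p\mid L$.

\begin{lem}\label{units} Assume that $r\ge1$.
\begin{enumerate}
\item $(U^i)^p\subseteq U^{\min(pi,i+e)}$, and $(U^i)^n=U^{i+re}$ for $i>e'$. Hence $a(\chi)=a(\chi^n)+re$ whenever $a(\chi^n)>e'$.
\item $U^L\cap F^{*n}$ has index $p$ in $U^L$, and $(U,U^L)=1$. Thus $(\varpi,1+z)=\psi(-\alpha z)$ for $z\in\p^L$, where $\alpha$ is a fixed element of valuation $\nu-L-1$.
\item If $y\in\p^i$ and $z\in\p^j$, where $i,j\ge1$ and $i+j\ge L$, then $(1+y,1+z)=\psi(-i\alpha yz)$.
\item If $i\geq 1$ and $(U^i)^n\subseteq U^j$ then $[U^j:U^j\cap F^{*n}]\le p^rq^{re+i-j}$.
\item If $a(\chi)\le L+1$ and $\chi(1+z)=\psi(-cz)$ on $\p^L$, then $\chi^n(1+y)=\psi(-nc'y)$ on $\p^{e'}$, where
$$(c'/\alpha)^p\equiv\prod_{t\in\Fp}(c/\alpha+t)\pmod\p .$$
\end{enumerate}
\end{lem}
\begin{proof}
The first two items are standard, see \cite{FV}, Chapter I, Section 5. The second rests on the congruence
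\begin{equation}\label{AS}
(1+\pi z)^n\equiv1+n\pi(z-z^p)\pmod{\p^{L+1}}\qquad(z\in O,\ \pi=\zeta_p-1),
\end{equation}
which shows that the $n^{th}$ roots of elements of $U^L$ generate unramified extensions.

For the third item, apply the Steinberg relation to $\frac{1+y}{1-yz}$ and $\frac{-y(1+z)}{1-yz}$, whose sum is $1$. Since $(1-yz,U)=1$, this gives $(1+y,1+z)=(1-yz,y)=\psi(-v(y)\alpha yz)$. If $v(y)>i$ then both sides of the asserted identity equal $1$.

The fourth item follows from $[U^i:(U^i)^n]=|\mu_n\cap U^i|\,q^{re}$.

Finally, $\psi_0(z)=\psi(-\alpha n\pi z)$ is a non-trivial character of $\K$, and $\psi_0(z^p)=\psi_0(z)$ by \eqref{AS}. If $\bar c$ is the residue of $c/\alpha$ then $\chi^n(1+\pi z)=\psi_0\bigl((\bar c-\bar c^{1/p})z\bigr)$. This proves the last item.
\end{proof}

\subsection{The Weil index}
Let $g(x)$ be the Weil index of the character of second degree $y\mapsto\psi(xy^2)$, see \cite{Weil}, and put $\gamma_\psi(x)=g(x)/g(1)$. Recall that $g(x)$ depends only on $xF^{*2}$, that $g(-x)=g(x)^{-1}$, and that $\gamma_\psi(xy)=(x,y)_2\gamma_\psi(x)\gamma_\psi(y)$. If $u\in U$ and $F(\sqrt u)$ is the unramified quadratic extension then $g(ux)=(-1)^{v(x)-\nu}g(x)$. For odd $p$, $g(x)=1$ if $v(x)\equiv\nu\pmod2$, and $g(x)=q^{-1/2}G(\eta_\K,\psi_x)$ if $v(x)=\nu-1$. Define $\varepsilon(x)=1$ for $x\in F^{*2}$ and $\varepsilon(x)=-1$ otherwise.

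\begin{lem}\label{weil}
\begin{enumerate}
\item Let $\mu_d\subseteq F$. Then $g(x)^d=g(dx)$ if $d$ is odd, and $g(x)^d=g(dx)^2$ if $d$ is even.
\item Let $4\mid n$ and $\mu_n\subseteq F$. Then $n\in F^{*2}$, $g$ takes the values $\pm1$, and there is $b\in F^*$ with $v(b)\not\equiv\nu\pmod2$ and $g(b)=-1$. If $p$ is odd then $b$ is unique modulo squares, and
$$\varepsilon(x)g(x)=g(1)(b,x)_2 .$$
\end{enumerate}
\end{lem}
\begin{proof}
The substitution $x_\zeta=\sum_{j\bmod d}y_j\zeta^j$ turns $\sum_{\zeta\in\mu_d}x_\zeta^2$ into $d\sum_jy_jy_{-j}$. Hyperbolic planes have index $1$, so the first item follows. If $4\mid n$ then $\Q(\mu_n)$ contains $\sqrt{-1}$ and $\sqrt n$. The existence of $b$ follows from the facts above. For odd $p$, $bF^{*2}$ is the only square class on which $g=-1$, and the kernel of $(b,\cdot)_2$ is $F^{*2}\cup bF^{*2}$ unless $b$ is a square. The identity is now checked on the four square classes.
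\end{proof}

\subsection{Tate $\epsilon$-factors and $\widetilde\gamma$-factors}
For a scalar or matrix valued function $\phi$ on $F^*$ set
$$\Gamma(\phi,\psi)=\sum_{j\in\Z}\int_{v(x)=j}\phi(x)\psi(x)\,d^*_\psi x .$$
In all our cases only finitely many terms are non-zero. Put $W(\chi,\psi)=\epsilon(\half,\chi^{-1},\psi)$. If $\chi$ is ramified then, by \cite{Tate},
\begin{equation}\label{tate}
\Gamma(\chi_s,\psi)=\gamma(1-s,\chi^{-1},\psi)=\epsilon(1-s,\chi^{-1},\psi)=q^{\frac{\nu-a(\chi)}2}W(\chi_s,\psi).
\end{equation}
If $\chi^2$ is ramified then Sweet's formula for the metaplectic $\widetilde\gamma$-factor, see \cite{Sz19} and the appendix of \cite{GoSz}, reads
\begin{equation}\label{sweet}
\Gamma(\chi_s\gamma_\psi^{-1},\psi)=\widetilde\gamma(1-s,\chi^{-1},\psi)=q^{\frac{\nu-a(\chi^2)-v(2)}2}\,g(1)\chi(-1)\frac{W(\chi_s^{-1},\psi)}{W(\chi_s^{-2},\psi_2)} .
\end{equation}
Given $m\ge2$ we always write $k=\lceil m/2\rceil$ and $k'=\lfloor m/2\rfloor$. The next lemma is well known; compare \cite{DH} and \cite{Sz}, Section 4.

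\begin{lem}\label{phase} Let $m=a(\chi)\ge2$.
\begin{enumerate}
\item There is $c$ of valuation $\nu-m$, unique modulo $U^{k'}$, with $\chi(1+y)=\psi(-cy)$ for $y\in\p^k$. The integral of $\chi\psi$ over every $U^{k'}$-coset other than $cU^{k'}$ vanishes, and
$$W(\chi,\psi)=\chi(c)\psi(c)\,G,\qquad G=q^{\frac{k'-k}2}\sum_{y\in\p^{k'}/\p^k}\chi(1+y)\psi(cy),\qquad G^8=1 .$$
\item If $p$ is odd, one may choose $c=c(\chi,\psi)$ so that $\chi(1+y+y^2/2)=\psi(-cy)$ for $y\in\p^{k'}$. For this choice $G=g(2c)$.
\end{enumerate}
\end{lem}
\begin{proof}
For the first item, integrate over the cosets of $U^k$. What remains is a Gauss sum of a non-degenerate character of second degree. For the second, note that $y\mapsto1+y+y^2/2$ is an isomorphism from $\p^{k'}/\p^m$ to $U^{k'}/U^m$, and that it turns the summand into $\psi(cy^2/2)$.
\end{proof}

For $p=2$ we write $c(\chi,\psi)$ for any $c$ as in the first item. If $\eta$ is trivial on $U^1$ then $W(\chi\eta,\psi)=\eta(c)W(\chi,\psi)$. Also, $c(\chi^l,\psi_l)=c(\chi,\psi)$ for $l$ prime to $p$.

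\section{Computations of products of $W(\chi,\psi)$ in the case where $p\mid d$}\label{comp}

In this section $p$ is odd, $d=p^r>1$, $\mu_d\subseteq F$ and $a=a(\chi^d)>e'$. We apply Lemma \ref{units} with $n=d$ and put
$$m=a(\chi)=a+re,\qquad w=m-L-1\ge0,\qquad h=r+\frac{ref}2,\qquad N=d|d|^{-1/2}=p^h .$$
Since $e\ge2e'$ we have $m\le w+2re$. Write $c=c(\chi,\psi)$. If $w=0$ then, by Lemma \ref{units}(5), the residue of $c/\alpha$ is not in $\Fp$. In particular $f\ge2$ in this case.

Let $I=\{t\in\Z:|t|<p/2\}$. By a \emph{box} we mean a family
$$\theta_t=\eta_1^{t_1}\cdots\eta_h^{t_h},\qquad t\in I^h,$$
where $\eta_l^d=1$ for all $l$, $a(\eta_1)=L+1$, and $a(\eta_l)\le L$ for $l\ge2$. Repetitions are allowed. All the characters $\chi\theta_t$ have conductor $m$. Put
$$\kappa_0=\begin{cases}\chi^3(4)&F=\Q_3(\mu_3)\text{ and }a=3;\\1&\text{otherwise.}\end{cases}$$
In the first case $4$ generates $U^2/U^3$, so $\kappa_0$ is a primitive cube root of $1$.

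\begin{lem}\label{box} Let $\Lambda=\{1,\dots,h\}$ if $w\ge1$ and $\Lambda=\{2,\dots,h\}$ if $w=0$. Then
$$\prod_{t\in I^\Lambda}W(\chi\theta_t,\psi)=\kappa_0\,W(\chi,\psi)^{p^{|\Lambda|}},$$
where the coordinates of $t$ outside $\Lambda$ are $0$.
\end{lem}
\begin{proof}
Put $w_1=w$ and $w_l=w+1$ for $l\ge2$. Then $\eta_l$ is trivial on $U^{m-w_l}$. Hence there is $y_l\in\p^{w_l}$ with $\eta_l(1+y+y^2/2)=\psi(-cy_ly)$ for $y\in\p^{k'}$. We may take $c(\chi\theta_t,\psi)=c\,u(t)$, where
$$u(t)=1+\sum_{l\in\Lambda}t_ly_l\in U^1 .$$
Since $I=-I$ we have $\sum_tu(t)=p^{|\Lambda|}$. By Lemma \ref{phase} we must therefore show that
\begin{equation}\label{goal}
\chi\Bigl(\prod_tu(t)\Bigr)=\kappa_0,\qquad\prod_t\theta_t\bigl(c\,u(t)\bigr)=1 .
\end{equation}

Let $T_l$ be the shift in the $l^{th}$ variable, acting on functions from $\Z^\Lambda$ to an abelian group, and let $\Delta_l=T_l-1$. By the symmetry of $I$,
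$$\sum_{t\in I}T_l^t=p+\Delta_l^2B_l,\qquad B_l\in\Z[T_l^{\pm1}].$$
Thus, for a function $\Phi$ with values in a multiplicative group and $\Phi(0)=1$,
\begin{equation}\label{expand}
\prod_{t\in I^\Lambda}\Phi(t)=\prod_{\emptyset\ne S\subseteq\Lambda}\Bigl(\bigl(\textstyle\prod_{l\in S}\Delta_l^2B_l\bigr)\Phi\Bigr)(0)^{\,p^{|\Lambda|-|S|}} .
\end{equation}
If $H$ is a unit of $O[[Z]]$ which is congruent to $1$ modulo $\p^j$, and $y\in\p$, then $H(Z+y)/H(Z)\equiv1$ modulo $y\p^j$. Starting from $H=1+Z$ and $j=0$, we see that $\Delta_{l_1}\cdots\Delta_{l_i}u$ takes its values in $U^{w_{l_1}+\dots+w_{l_i}}$. Put $w_S=\sum_{l\in S}w_l$. Then
\begin{equation}\label{weights}
2w_S\ge2w+4(|S|-1)\ \text{ if }w\ge1,\qquad 2w_S=2|S|\ \text{ if }w=0 .
\end{equation}

Take first $\Phi(t)=\theta_t(cu(t))=\prod_l\eta_l(cu(t))^{t_l}$. Its values lie in $\mu_{p^r}$, so only the sets with $|S|>|\Lambda|-r$ matter. For these \eqref{weights} gives $2w_S\ge2w+2re\ge m$; when $w=0$ we use here that $f\ge2$. By the Leibniz rule, $\prod_{j\in S}\Delta_j^2$ applied to $\eta_l(cu(t))^{t_l}$ is a product of values of $\eta_l$ on $U^{2w_S-w_l}\subseteq U^{m-w_l}$. It is therefore trivial. This proves the second identity in \eqref{goal}.

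Now take $\Phi=u$. The factor indexed by $S$ lies in $(U^{2w_S})^{p^{|\Lambda|-|S|}}$. For $i\ge2$ we have $(U^i)^p\subseteq U^{i+\delta}$, where $\delta=\min(4,e)\ge2$. If $w=0$ the factor lies in $U^{2(h-1)}\subseteq U^{2re}\subseteq U^m$. If $w\ge1$ it lies in $U^{2w+\delta(h-1)}$. Unless $F=\Q_3(\mu_3)$ we have $\delta f\ge4$, and so $2w+\delta(h-1)\ge2w+2re\ge m$.

For $F=\Q_3(\mu_3)$ we have $h=\delta=2$ and $m=w+4$, so the factor lies in $U^m$ when $w\ge2$. There remains $w=1$, that is, $a=3$ and $m=5$. The factors with $2\in S$ lie in $U^6$, and the factor with $S=\{1\}$ is $(1-y_1^2)^3$. As $v(y_1)=1$, we have $y_1^2\equiv(\zeta_3-1)^2\equiv-3$ modulo $\p^3$. This factor therefore contributes $\chi^3(4)$.
\end{proof}

\begin{prop}\label{product} Let $c'=c(\chi^d,\psi_d)$. For every box,
$$\prod_{t\in I^h}c(\chi\theta_t,\psi)\in c'^NU^1,\qquad\prod_{t\in I^h}W(\chi\theta_t,\psi)=\kappa_0\bigl(\chi(c')\psi(c')g(2c')\bigr)^N .$$
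\end{prop}
\begin{proof}
Suppose that $w\ge1$. Put $i=\lceil(a-e')/2\rceil$ and $j=a-i=e'+\lfloor(a-e')/2\rfloor$. Since $a-e'\ge2$ we have $2j\ge a$ and $pj-e\ge a$. By \eqref{binom}, $(1+z)^d\equiv1+dz$ modulo $\p^m$ for $z\in\p^j$. Hence $\chi^d(1+z)=\psi(-dcz)$ on $\p^j$, and so
$$c=c'(1+y),\qquad y\in\p^i .$$
This gives the first assertion, as well as $g(2c)=g(2c')$. By Lemma \ref{box} it remains to show that
$$\chi^d\bigl((1+y)^Q\bigr)\psi(dc'Qy)=1,\qquad Q=N/d .$$
Note that $Q\ge3^{e'}\ge e'+2$. For $2\le l\le Q$, the term $\binom Qly^l$ has valuation at least $v(Q)-v(l)+2i+l-2$. This is at least $2i+e'\ge a$: for $l<Q$ because $v(Q)-v(l)\ge e$, and for $l=Q$ because $Q-2\ge e'$. So $(1+y)^Q\equiv1+Qy$ modulo $\p^a$. Since $v(Qy)\ge e+i\ge a/2$, the claim follows from the definition of $c'$.

Suppose that $w=0$. For $t\in I$ let $c_t=c(\chi\eta_1^t,\psi)$. The residues of the $c_t/\alpha$ form a coset of $\Fp$, so $\prod_tc_t\in c'^pU^1$ by Lemma \ref{units}(5). This gives the first assertion and $\prod_tg(2c_t)=g(2c')^p$. Lemma \ref{box}, applied to each $\chi\eta_1^t$, shows that the second product equals
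$$\prod_{t\in I}\bigl(\chi\eta_1^t(c_t)\,\psi(c_t)\,g(2c_t)\bigr)^{R},\qquad R=N/p .$$
As $f\ge2$, $R$ is divisible by $p^{re}$. Therefore $\eta_1^R=1$, $(U^1)^R\subseteq U^m$ and $v(R)\ge m$. In particular $\psi(Rc_t)=\psi(Nc')=1$, and the assertion follows.
\end{proof}

\section{Main results}\label{mainsec}

Let $\mu_d\subseteq F$ with $d$ odd, and put $Q=|d|^{-1/2}$ and $N=dQ$. We call a group $J$ of $N$ characters of $F^*/F^{*d}$ a \emph{lift} in the following cases. If $p\nmid d$, we require that restriction to $U$ is injective on $J$, as in \cite{Sz}. If $p\mid d$, we require that $J$ contains a character of the largest possible conductor, $e_d+v(d)+1$. Every such group of order $N$ which contains $(\varpi,\cdot)_d$ is a lift.

\begin{thm}\label{main} Let $p$ be arbitrary, let $d$ be odd with $\mu_d\subseteq F$, and let $J$ be a lift. Put $\kappa=\chi^3(4)$ if $F=\Q_3(\mu_3)$, $d=3$ and $a(\chi^3)=3$, and put $\kappa=1$ otherwise.
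\begin{enumerate}
\item If $a(\chi^d)>e_d$ then \eqref{first} holds.
\item If $a(\chi^{2d})>e_d$ then
$$\prod_{\eta\in J}\widetilde\gamma(1-s,(\chi\eta)^{-1},\psi)=\kappa\Bigl(q^{\frac{d-1}2(\nu-a(\chi^2)-v(2))}\,\widetilde\gamma(1-ds,\chi^{-d},\psi_d)\Bigr)^{Q}.$$
\end{enumerate}
\end{thm}
\begin{proof}
Put $m=a(\chi)=a(\chi^d)+v(d)$ and absorb $s$ into $\chi$. By \eqref{tate}, the first item says that
\begin{equation}\label{normalized}
\prod_{\eta\in J}W(\chi\eta,\psi)=\kappa\,W(\chi^d,\psi_d)^Q .
\end{equation}
We shall use that the product of the elements of an abelian group of odd order is trivial.

If $m=1$ then $p\nmid d$ and \eqref{normalized} is \eqref{hd}, since the last product in \eqref{hd} equals $q^{(d-1)/2}$.

Let $m\ge2$ and $p\nmid d$. The left side of \eqref{normalized} is $W(\chi,\psi)^d$, and $c(\chi^d,\psi_d)=c(\chi,\psi)$. For odd $p$ we conclude by Lemmas \ref{phase}(2) and \ref{weil}(1). For $p=2$, the summands of $G$ in Lemma \ref{phase}(1) lie in $\mu_4$. Passing to $(\chi^d,\psi_d)$ raises them to the $d^{th}$ power. The automorphism $\zeta_8\mapsto\zeta_8^d$ multiplies $\sqrt q$ by the Jacobi symbol $(\frac qd)$, which is $1$ since $d\mid q-1$. Hence $G$ is replaced by $G^d$, as required.

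Finally let $p\mid d$. Write $J=J_p\times J'$, where $J_p$ is the $p$-part and $J'$ has order $d'$. The left side of \eqref{normalized} is $\prod_{\theta\in J_p}W(\chi\theta,\psi)^{d'}$. The characters of conductor at most $L$ have index $p$ in $J_p$, and a composition series through this subgroup exhibits $J_p$ as a box. Now \eqref{normalized} follows from Proposition \ref{product} and Lemmas \ref{phase}(2) and \ref{weil}(1). Note that $d'=1$ in the exceptional case.

For the second item use \eqref{sweet}. Apply \eqref{normalized} to $(\chi^{-1},\psi)$ and to $(\chi^{-2},\psi_2)$, observing that squaring permutes $J$. The constants combine to $\kappa^{-1}/\kappa^{-2}=\kappa$, and $g(1)^d=g(d)$.
\end{proof}

\section{A representation theoretic application}\label{app}

\subsection{Groups, representations and local coefficients}
Let $\mu_n\subseteq F$, and put
$$d=\frac n{\gcd(n,2)},\qquad Q=|d|^{-1/2},\qquad N=dQ .$$
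In the $n$-fold cover of $SL_2(F)$ let $\mathbf n(x)$ and $\mathbf n^-(x)$ be the canonical lifts of the upper and lower unipotent matrices. Put $\mathbf w(x)=\mathbf n(x)\mathbf n^-(-1/x)\mathbf n(x)$, $\mathbf w=\mathbf w(-1)$ and $\mathbf h(x)=\mathbf w(-x)\mathbf w(1)$. Then $\mathbf h(x)$ lifts $\operatorname{diag}(x,x^{-1})$, and
\begin{equation}\label{bruhat}
\mathbf h(x)\mathbf h(y)=(x,y)\mathbf h(xy),\qquad\mathbf n^-(1/x)=\mathbf n(x)\mathbf h(x)\mathbf w\,\mathbf n(x).
\end{equation}
Let $\sigma$ be a genuine irreducible representation of the covering torus. We abbreviate $\sigma(\mathbf h(x))$ to $\sigma(x)$, so that $\sigma(x)\sigma(y)=(x,y)^2\sigma(y)\sigma(x)$. By the Stone-von Neumann theorem, $\sigma$ has dimension $N$, is scalar on $F^{*d}$, and has trace $0$ elsewhere. Any two such representations differ by a twist by a character. The \emph{linear character} of $\sigma$ is $\omega(t)=\sigma(t^n)$. \emph{From now on $\omega$ is ramified.}

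Let $I(\sigma,s)$ be the normalized induction of $\sigma_s=\sigma\otimes|\cdot|^s$. Use $\mathbf w^{-1}$ to define the standard intertwining operator $A$, and $\mathbf w$ to define the Jacquet integral $\mathcal J(\phi)=\int\phi(\mathbf w\mathbf n(t))\psi(-t)\,d_\psi t$. Substituting \eqref{bruhat} gives, as in \cite{Sz19},
$$\mathcal J(A\phi)=M(s)\mathcal J(\phi),\qquad M(s)=\Gamma(\sigma_s,\psi).$$
Thus the local coefficients matrices of \cite{Sz19} and \cite{GSS2} represent the transpose of $M(s)$, and
$$D_o(\sigma,s,\psi)=\det M(s).$$
For $n=1$ this is $\gamma(1-s,\chi^{-1},\psi)$, which is the normalization of \cite{Sz}. If $\sigma_s$ is unitary, the same substitution attaches the adjoint $M(s)^*$ to the opposite intertwining operator. So the Plancherel measure satisfies
\begin{equation}\label{planch}
M(s)^*M(s)=\mu(\sigma,s)^{-1}.
\end{equation}
It depends on $\sigma$ only through $\omega$, by \cite{GSS2}, Corollary 10.2.

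The scalars $\sigma(x)^d$ satisfy $\sigma(x)^d\sigma(y)^d=(x,y)^{d^2}\sigma(xy)^d$. We may therefore define a character $\xi$ and a factor $\gamma(\sigma,s,\psi)$ as follows, with $b$ as in Lemma \ref{weil}(2):
$$\begin{array}{lll}
n\text{ odd}:&\xi(x)=\sigma(x)^d,&\gamma(\sigma,s,\psi)=\gamma(1-ds,\xi^{-1},\psi_d);\\[2pt]
n\equiv2\ (\mathrm{mod}\ 4):&\xi(x)=\sigma(x)^d\gamma_{\psi_d}(x),&\gamma(\sigma,s,\psi)=\widetilde\gamma(1-ds,\xi^{-1},\psi_d);\\[2pt]
4\mid n:&\xi(x)=\sigma(x)^d(b,x)_2,&\gamma(\sigma,s,\psi)=g(1)\,\gamma(1-ds,\xi^{-1},\psi_d).
\end{array}$$
We have $\xi^{n/d}=\omega$. For $p=2$ any admissible $b$ may be used.

\begin{thm}\label{det} Let $n$ and $p$ be arbitrary and assume that $a(\omega)>e_d$. Then $\mu(\sigma,s)=q^{a(\omega)+v(n)-\nu}$, and \eqref{second} holds with $\kappa=1$, except in the following cases.
\begin{enumerate}
\item If $F=\Q_3(\mu_3)$, $3\mid n$ and $a(\omega)=3$, it holds with $\kappa=\xi(4)$, a primitive cube root of $1$.
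\item If $p=2$, $4\mid n$ and $[F:\Q_2]\le8$, it holds with a root of unity $\kappa$ of $2$-power order, and $\kappa=1$ once $a(\omega)$ is large enough in terms of $F$.
\end{enumerate}
\end{thm}

The proof occupies Sections \ref{tame}--\ref{two}. We absorb $s$ into $\sigma$ and put
$$m=a(\omega)+v(n),\qquad M^0=q^{\frac{m-\nu}2}M(0),\qquad\gamma^0=q^{\frac{m-\nu}2}\gamma(\sigma,0,\psi).$$
It suffices to prove that
\begin{equation}\label{aim}
\det M^0=\kappa\,(\gamma^0)^Q .
\end{equation}
Indeed, for unitary $\sigma$ we have $|\gamma^0|=1$, so \eqref{aim} and \eqref{planch} give the value of $\mu(\sigma,s)$.

We need two standard facts. First, let a group act irreducibly on a space of dimension $E$, with scalar commutators. Suppose that the commutators of one of the operators, $C$, with the group fill $\mu_o$. Then $C^o$ is scalar and the eigenvalues of $C$ are equidistributed on a coset of $\mu_o$. Hence
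\begin{equation}\label{heis}
\det C=(-1)^{(o-1)E/o}\,C^E .
\end{equation}

Second, let $\langle\cdot,\cdot\rangle$ be a non-degenerate power of a Hilbert symbol of odd order $l$, and let $F^*/F^{*l}=B\times B'$ be a decomposition into Lagrangian subgroups. Let $\Theta$ be the group of characters $\langle b',\cdot\rangle$ with $b'\in B'$, and let $\eta_x\in\Theta$ correspond to the $B'$-component of $x$. Then $\rho(x)v_{\theta\eta_x}=\theta(x)v_{\theta\eta_x^{-1}}$ defines an irreducible projective representation with cocycle $\langle\cdot,\cdot\rangle$. For a scalar function $\phi$, the entry of $\Gamma(\phi\rho,\psi)$ leading from $v_{\theta\eta}$ to $v_{\theta\eta^{-1}}$ is
\begin{equation}\label{entry}
\int_{\eta_x=\eta}\phi(x)\theta(x)\psi(x)\,d^*_\psi x .
\end{equation}
These are the partial $\gamma$-factors of \cite{Sz19}.

\subsection{The cases where $p\nmid d$}\label{tame}
Suppose that $4\nmid n$. Use \eqref{entry} for the odd part of the Hilbert symbol, with $B$ and $B'$ generated by $U$ and $\varpi$. Then $\Theta$ is a lift and $\eta_x$ depends only on $v(x)$. We have $\sigma=\phi\otimes\rho$, where $\phi=\chi$ for odd $n$ and $\phi=\chi\gamma_\psi^{-1}$ for even $n$. By Lemma \ref{weil}(1), $\xi=\chi^d$. By \eqref{tate} and \eqref{sweet}, $\Gamma(\phi_s\theta,\psi)$ is a monomial in $q^{-s}$ whose degree does not depend on $\theta$. So a single valuation contributes to \eqref{entry}, and the matrix is monomial. Its permutation is a translation of a group of odd order, hence even. Thus $\det M(0)=\prod_\theta\Gamma(\phi\theta,\psi)$, and \eqref{aim} follows from Theorem \ref{main}.

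Suppose that $4\mid n$, so that $p$ is odd. The case $m\ge2$ is treated at the end of Section \ref{odd}, so let $m=1$. The restriction of $\sigma$ to $U$ is the sum of the characters $\chi'\theta$ of $\K^*$, where $\chi'$ is fixed and $\theta^d=1$. Only the valuation $\nu-1$ contributes to $M^0$. We may assume that $v(b)=\nu-1$. Put $\psi'(u)=\psi(bu)$ and $\eta(u)=(b,u)^{-1}$. Then
$$M^0=q^{-1/2}\sigma(b)\sum_{u\in\K^*}\eta(u)\sigma(u)\psi'(u).$$
By \eqref{heis}, $\det\sigma(x)=\varepsilon(x)\sigma(x)^d$. Also $(\chi'\eta)^d=\xi|_U$. Since $\theta(-1)=1$ whenever $\theta^d=1$, the last product in \eqref{hd} equals $q^{(d-1)/2}g(b)$. Now \eqref{hd} and Lemma \ref{weil}(2) give
$$\det M^0=\varepsilon(b)g(b)\sigma(b)^d\,q^{-1/2}G(\xi|_U,\psi'_d)=g(1)W(\xi,\psi_d)=\gamma^0 .$$

\subsection{The structure of $M^0$ in the cases where $p\mid d$}\label{structure}
Let $r$, $L$ and $\alpha$ be attached to $n$, and put $w=m-L-1\ge0$. Let $\langle\cdot,\cdot\rangle$ be the $p$-primary part of the Hilbert symbol. The remaining part is tame. So we may write
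$$\sigma=\chi\otimes\tau\otimes\rho,$$
where $\chi$ is a character and $\tau,\rho$ are irreducible projective representations. Here $\tau$ has the tame cocycle and factors through $F^*/U^1$, while $\rho$ has the cocycle $\langle\cdot,\cdot\rangle$ and factors through $F^*/F^{*p^r}$. The dimension of $\rho$ is the $p$-part $P$ of $N$, and that of $\tau$ is $d'=N/P$. We have $\rho(x)^{p^r}=1$, $a(\chi^{p^r})=a(\omega)$ and $a(\chi)=m$.

Define a homomorphism $\ell:F^*\to F/\p^{\nu-k}$ by $\langle x,1+y\rangle=\psi(-\ell(x)y)$ for $y\in\p^k$. By Lemma \ref{units},
\begin{equation}\label{ell}
\ell(\varpi)\equiv\alpha,\quad\ell(U)\equiv0\pmod{\p^{\nu-L}},\qquad\ell(1+y)\equiv i\alpha y\pmod{\p^{\nu-L+i}}\quad(y\in\p^i,\ i\ge1),
\end{equation}
where the congruences are read in $F/\p^{\nu-k}$. In particular $\ell(U^{k'})=0$.

Let $\mathcal X$ be the set of classes $xU^{k'}=x+\p^{\nu-k}$ with $v(x)=\nu-m$. If $w=0$ we require in addition that the residue of $x/\alpha$ is not in $\Fp$. By Lemma \ref{units}(5), $c=c(\chi,\psi)$ lies in $\mathcal X$. For $x\in\mathcal X$, every $x\pm i\alpha$ has valuation $\nu-m$. Hence, by \eqref{ell}, the maps
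$$\pi_\pm(x)=x\pm\ell(x)$$
are permutations of $\mathcal X$ which preserve the valuations of differences.

The symbol is trivial on $U^k\times U^k$. Let $V_\lambda$ be the subspace of the space of $\rho$ on which $\chi\rho(1+y)=\psi(-\lambda y)$ for all $y\in\p^k$, and let $\Pi_\lambda$ be the projection onto it. Then $\rho(x)V_\lambda=V_{\lambda-2\ell(x)}$. By Clifford theory the $\lambda$ which occur form a coset $Y\subseteq c+\ell(F^*)$ of $2\ell(F^*)$. Each $V_\lambda$ is irreducible under its stabilizer and has dimension
$$E=P\big/[U^k:U^k\cap F^{*d}].$$
Let $X$ be a set of representatives for $\pi_+^{-1}(Y)$.

We now integrate over the cosets of $U^k$, as in Lemma \ref{phase}. Only the valuation $\nu-m$ contributes. On $V_\lambda$, the integral over $xU^k$ vanishes unless $\lambda=\pi_+(x)$. Thus
\begin{equation}\label{blocks}
M^0=\sum_{x\in X}\chi(x)\psi(x)\;\tau(x)\otimes\rho(x)G_x\Pi_{\pi_+(x)},
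\end{equation}
where
$$G_x=q^{\frac{k'-k}2}\sum_{u\in U^{k'}/U^k}\phi_x(u),\qquad\phi_x(u)=\langle x,u\rangle^{-1}\chi(u)\rho(u)\psi\bigl(x(u-1)\bigr).$$
The operator $G_x$ preserves $V_{\pi_+(x)}$, and $\rho(x)$ maps this space onto $V_{\pi_-(x)}$. If $M^0_\rho$ denotes the operator \eqref{blocks} with $\tau$ omitted, then
\begin{equation}\label{split}
\det M^0=(\det M^0_\rho)^{d'}\prod_{x\in X}\det\tau(x)^E .
\end{equation}

\begin{lem}\label{perm}
\begin{enumerate}
\item If $p$ is odd then $\pi_-\pi_+^{-1}$ is an even permutation of $Y$.
\item If $p^r\mid E$ then $\sum_{x\in X}\rho(x)\Pi_{\pi_+(x)}$ has determinant $1$.
\item If $p$ is odd and $r\ge2$ then $p^r\mid E$. If $p=2$ and $[F:\Q_2]>8$ then $2^{r+1}\mid E$.
\end{enumerate}
\end{lem}
\begin{proof}
For odd $p$ we have $Y=c+\ell(F^*)$, and both $\pi_+$ and $\pi_-$ preserve $Y$. Put $\Lambda_i=\ell(F^*)\cap\p^{\nu-m+i}$ for $0\le i\le k'$. These groups have odd order. So the sign of $\pi_\pm$ is the product of the signs of the maps which it induces between the fibers of $Y/\Lambda_{i+1}\to Y/\Lambda_i$, for all $i<k'$. We identify the fibers by translations, which are even. By \eqref{ell} the induced maps are translations unless $w=0$ and $p\nmid i$. In that case $\Lambda_i/\Lambda_{i+1}$ is a line over $\K$, and the map is affine with linear part $(x\pm i\alpha)/x$. Its sign is $\eta_\K((x\pm i\alpha)/x)$. The residue of $x/\alpha$ runs through a coset of $\Fp$, taking each value equally often, so the product of these signs is $1$. This proves the first item.

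In the second item, the determinant is the $E^{th}$ power of the sign of $\pi_-\pi_+^{-1}$, which is $1$, times one factor for each cycle. Each factor has the form $\det(\zeta\rho(y)|V_\lambda)$, where $\zeta\in\mu_{p^r}$ and $y$ stabilizes $V_\lambda$. It equals $1$ by \eqref{heis}, since $o$ is odd if $p$ is odd and $o\mid2^{r-1}$ if $p=2$.

For the third item, Lemma \ref{units}(4) applied to $d$ gives
$$\log_pE\ge f\bigl(j-i-v(d)/2\bigr)\qquad\text{whenever }j\le k\text{ and }(U^i)^d\subseteq U^j .$$
Let $p$ be odd and $r\ge2$. Take $i=e'/p$, so that $(U^i)^d\subseteq U^{L-e}$. Take $j=\lceil(L+1)/2\rceil$ if $f\ge2$. If $f=1$ then $w\ge1$, and we take $j=\lceil(L+2)/2\rceil$. In both cases $j\le L-e$, and
$$\log_pE\ge1+e'/6\ge1+3^{r-1}/6>r-1 .$$
Let $p=2$, so that $r\ge2$, $e$ is even and $ef\ge10$. Take $j=L/2+1$. If $r=2$, the choice $i=\lceil j/2\rceil$ gives $\log_2E\ge ef/4>2$. If $r\ge3$, the choice $i=e/2+1$ gives $\log_2E\ge ef/2\ge\max(5,2^{r-2})\ge r+1$.
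\end{proof}

\subsection{The cases where $p$ is odd}\label{odd}
Since $2k'\ge L$ and $p\mid L$, Lemma \ref{units}(3) shows that the symbol is trivial on $U^{k'}\times U^{k'}$. We claim that there is a box, in the sense of Section \ref{comp} for the exponent $p^r$, such that
\begin{equation}\label{claim}
\det M^0_\rho=\prod_tW(\chi\theta_t,\psi),
\end{equation}
and such that the points $c(\chi\theta_t,\psi)$ meet the class of each $x\in X$ exactly $E$ times.

Let $r=1$. Then $F^*/F^{*p}$ is a symplectic vector space, so we can choose a Lagrangian decomposition in which $B$ contains the images of $U^{k'}$ and $U^L$. The group $\Theta$ is then a box, and it restricts onto the characters of $U^k/(U^k\cap F^{*p})$. By Lemma \ref{phase}(1) and \eqref{entry}, $M^0_\rho$ has exactly one non-zero entry for each $\theta\in\Theta$, namely $W(\chi\theta,\psi)$. By \eqref{blocks} these entries form a monomial matrix, whose permutation carries the basis vectors in $V_{\pi_+(x)}$ to those in $V_{\pi_-(x)}$ by a translation of $\Theta$. It is even by Lemma \ref{perm}(1). This proves the claim.

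Let $r\ge2$. Let $\mathcal A$ be the group of characters of order dividing $p^r$, and let $\mathcal A_j$ be the subgroup of those of conductor at most $j$. Choose the first $\eta_l$ to represent, from the top down, the steps of a composition series of $\mathcal A/\mathcal A_{k'}$ which refines this filtration. Complete them to a box by elements of $\mathcal A_{k'}$. For $x\in X$ let $\Theta_x$ be the family of those $\theta_t$ with $c(\chi\theta_t,\psi)\in xU^{k'}$. It is obtained by fixing the coordinates belonging to $\mathcal A/\mathcal A_k$ and letting the others run over $I$. So it has $E$ members, and their product is an $E^{th}$ power in $\mathcal A$. This product is trivial by Lemma \ref{perm}(3).

The representation $u\mapsto\langle x,u\rangle^{-1}\rho(u)$ of $U^{k'}$ on $V_{\pi_+(x)}$ is the sum of the members of $\Theta_x$. Indeed, both contain, with equal multiplicities, all the characters of $U^{k'}/(U^{k'}\cap F^{*p^r})$ with a given restriction to $U^k$. By Lemma \ref{phase}(1), the eigenvalues of $\chi(x)\psi(x)G_x$ are therefore $\theta(x)^{-1}W(\chi\theta,\psi)$ for $\theta\in\Theta_x$. The claim now follows from Lemma \ref{perm}(2).

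Let $c'=c(\chi^d,\psi_d)$. On elements of a fixed valuation, $\det\tau$ is a constant times a character trivial on $U^1$. So \eqref{split}, \eqref{claim} and Proposition \ref{product} give
\begin{equation}\label{almost}
\det M^0=\kappa_0^{d'}\,\det\tau(c')^P\,\bigl(\chi(c')\psi(c')g(2c')\bigr)^N .
\end{equation}
If $p\nmid n$ and $m\ge2$, we may omit $\rho$, and then $M^0=W(\chi,\psi)\tau(c')$. So \eqref{almost} holds in that case as well, with $P=\kappa_0=1$.

We have $\sigma(x)^d=\chi^d(x)\tau(x)^d$, and $\tau(x)^d$ is constant on the cosets of $U^1$. Hence Lemma \ref{phase} computes $\gamma^0$. If $4\nmid n$, it gives $\gamma^0=\sigma(c')^d\psi(dc')g(2dc')$. In this case $\det\tau(x)=\tau(x)^{d'}$ by \eqref{heis}, and $g(2c')^d=g(2dc')$. If $4\mid n$, Lemma \ref{weil}(2) gives
$$\gamma^0=g(1)(b,c')_2\,g(nc')\,\sigma(c')^d\psi(dc')=\varepsilon(c')\sigma(c')^d\psi(dc').$$
In this case $\det\tau(x)=\varepsilon(x)\tau(x)^{d'}$ and $g(2c')^d=1$. Since $P$ and $Q$ are odd, \eqref{almost} becomes \eqref{aim} in both cases. In the exceptional case $d'=1$ and $\kappa_0=\xi(4)$.

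\subsection{The cases where $p=2$ and $4\mid n$}\label{two}
Here $e'=e$, $L=(r+1)e$, and $e$ and $Q$ are even. Put $m'=a(\xi)=2e+1+w$. We say that $F$ is \emph{large} if $[F:\Q_2]>8$. Below, $x\sim y$ means that $x/y$ is a root of $1$ of $2$-power order, and that $x=y$ if $F$ is large.

We first show that $\det G_x\sim1$. For even $m$ we have $G_x=1$, so let $m$ be odd. By Lemma \ref{units}(3),
$$\phi_x(u)\phi_x(u')=\beta(u,u')\phi_x(uu'),\qquad\beta(1+y,1+y')=\psi\bigl(-(x+k'\alpha)yy'\bigr),$$
and $\beta$ is a non-degenerate symmetric pairing on $U^{k'}/U^k$ with values $\pm1$. So the $\phi_x(u)$ commute. Let $\varphi$ be one of their joint eigenvalues, and let $G\in\mu_8$ be its normalized Gauss sum. Then $\varphi^4=1$. By Clifford theory the joint eigenvalues are the functions $\varphi\beta(z,\cdot)$, with equal multiplicities, where $z$ runs over a subgroup $Z$. The corresponding eigenvalue of $G_x$ is $G\varphi(z)^{-1}$. In terms of a basis $z_l$ of $Z$,
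$$\det G_x=G^E\prod_l\varphi(z_l)^{-E/2}\prod_{l<l'}\beta(z_l,z_{l'})^{E/4}.$$
This equals $1$ if $8\mid E$, which holds for large $F$ by Lemma \ref{perm}(3).

Next, $2\ell(F^*)\subseteq\p^{\nu-m+e+w}$, so the elements of $X$ are congruent to each other modulo $U^{e+w}$. If $2^{r+1}\mid E$ then $(U^{e+w})^E\subseteq U^m$ and $v(E)+e+w\ge m$. In that case $(\chi(x)\psi(x))^E$ does not depend on $x\in X$. Fix $x\in X$. By \eqref{split} and Lemma \ref{perm},
\begin{equation}\label{dyadic}
\det M^0\sim\sigma(x)^N\psi(Nx)=\bigl(\xi(x)\psi(dx)\bigr)^Q .
\end{equation}

We now compare $x$ with $c'=c(\xi,\psi_d)$. Put $i=\max(1,\lceil w/2\rceil)$ and let $z\in\p^{m'-i}\subseteq\p^{2e}$. Since $2i\le m'-e$, \eqref{binom} gives $(1+z)^d\equiv1+dz$ modulo $\p^m$. Also $(1+z,1+z)=(1+z,\zeta_n)_2=1$, so $\sigma(1+z)^d=\sigma((1+z)^d)$. Evaluating this scalar on $V_{\pi_+(x)}$ we find
$$\xi(1+z)=\psi(-dxz)\,(bx,1+z)_2 .$$
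The last symbol is trivial. If $w\ge1$ this is because $1+z\in U^{2e+1}$ is a square. If $w=0$ it is because $m$ is odd, so that $v(bx)$ is even. Therefore $x=c'(1+y)$ with $y\in\p^i$, and by Lemma \ref{phase}(1),
$$\frac{\bigl(\xi(x)\psi(dx)\bigr)^Q}{(\gamma^0)^Q}=\xi\bigl((1+y)^Q\bigr)\psi(dc'Qy)\,G'^{-Q},\qquad G'^8=1 .$$
This is a root of $1$ of $2$-power order. Let $F$ be large. Then $Q=2^h$ with $h\ge\max(5,e/2)$, so $G'^Q=1$. If $2\le l\le Q$ and $2^u$ is the $2$-part of $l$, then $\binom Qly^l$ has valuation at least $w+(h-u)e+l-2$. This is at least $m'$. That is clear for $u\le h-2$, and for $u\ge h-1$ it follows from $2^{h-1}\ge2h+3\ge e+3$. So $(1+y)^Q\equiv1+Qy$ modulo $\p^{m'}$. As $v(Qy)\ge m'/2$, the quotient equals $1$. Together with \eqref{dyadic} this gives $\det M^0\sim(\gamma^0)^Q$.

Finally let $F$ be arbitrary, and let $m$ be so large that there is an integer $j>L$ with $m/3+e\le j\le m/2-L$. Choose $c$ with $\sigma(\exp y)=\psi(-cy)$ for $y\in\p^{L+1}$. Then $\xi(\exp y)=\psi(-dcy)$ for these $y$. Only the coset $cU^j$ contributes to $M^0$ and to $\gamma^0$. In the coordinate $c\exp y$, the two integrands are their values at $c$ times $\psi(cy^2/2)$ and $\psi(dcy^2/2)$ respectively. The resulting Weil indices are $\pm1$. Hence
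$$M^0=\pm\sigma(c)\psi(c),\qquad\gamma^0=\pm\xi(c)\psi(dc).$$
Since $Q$ is even, \eqref{heis} gives $\det M^0=(\gamma^0)^Q$. This completes the proof of Theorem \ref{det}. \qed

\subsection{The bound on the conductor is optimal}

\begin{thm}\label{degree} Let $a=a(\omega)\ge1$ be arbitrary. Then $\mu(\sigma,s)$ is constant, and
$$D_o(\sigma,s,\psi)=D_o(\sigma,0,\psi)\,q^{N(m(\sigma)-\nu)s}$$
for a rational number $m(\sigma)$. Put
$$\overline m=a+\sum_{1\ne\zeta\in\mu_n}\ \sum_{l\ge a}(1-q^{-1})q^{a-l}\min\bigl(l-\tfrac12,\,v(1-\zeta)\bigr).$$
\begin{enumerate}
\item If $p$ is odd then $m(\sigma)=\overline m$. For every $p$, the mean of $m(\sigma\otimes\eta)$ over the characters $\eta$ of $F^*/F^{*n}$ is $\overline m$.
\item Suppose that $a\le e_d$. If $p$ is odd then \eqref{second} holds for no constant $\kappa$. If $p=2$, the same is true for at least one $\sigma$ with the linear character $\omega$.
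\end{enumerate}
\end{thm}
\begin{proof}
We may assume that $\sigma$ is unitary. Let $M_j$ be the integral of $\sigma\psi$ over $v(x)=\nu-j$, so that $M(s)=\sum_jq^{(j-\nu)s}M_j$. Since $\omega$ is ramified, $M_j=0$ for $j\le0$. Write the two variables in $M_{j'}^*M_j$ as $x$ and $xu$, and put $y=x(u-1)$. The Steinberg relation gives
$$M_{j'}^*M_j=\int_{v(u)=j'-j}\sigma(u)\int_{v(y)=\nu-j'+v(u-1)}(-y,u)^{-1}\psi(y)\,d^*_\psi y\,d^*_\psi u .$$
The inner integral depends only on $uF^{*n}$ and on $v(u-1)$. Replacing $u$ by $ut^n$ with $t\in U$ multiplies $\sigma(u)$ by $\omega(t)$. So a coset of the group of $n^{th}$ powers of units contributes $0$ if $v(u-1)$ is constant on it. In particular $M_{j'}^*M_j=0$ for $j\ne j'$. By \eqref{planch}, $\mu(\sigma,s)$ is constant. On the imaginary axis, the logarithmic derivative of $\det M(s)$ is $\mu(\sigma,s)\tr\bigl(M(s)^*M'(s)\bigr)$. It is therefore constant too, and
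$$m(\sigma)=\frac{\sum_jj\tr M_j^*M_j}{\sum_j\tr M_j^*M_j}.$$

Only $u\in F^{*d}$ contributes to the traces. If $p$ is odd, a unit $u\in F^{*d}\setminus F^{*n}$ has $v(u-1)=0$, so only $u\in F^{*n}$ contributes. For any $p$, averaging over $\eta$ has the same effect, and the denominator $N\mu(\sigma,s)^{-1}$ does not depend on $\eta$. Thus we may replace $\tr M_j^*M_j$ by
$$\int_U\omega(t)K\bigl(j-v(t^n-1)\bigr)\,dt,\qquad K(i)=\begin{cases}1-q^{-1}&i\le0;\\-q^{-1}&i=1;\\0&i\ge2.\end{cases}$$
Put $I_i=\int_U\omega(t)\,v(t^n-1)^i\,dt$. Summing over $j\ge1$ and using $I_0=0$, we find that the quotient equals
$$\frac{I_2}{2I_1}+\half-\frac1{q-1}.$$
Now $v(t^n-1)$ is the sum of the characteristic functions of the sets $\zeta U^i$, for $\zeta\in\mu_n$ and $i\ge1$. As $\omega$ is trivial on $\mu_n$, its integral over $\zeta U^l$ is $q^{-l}$ for $l\ge a$ and $0$ otherwise. The number of pairs $(i,i')$ with maximum $l$ for which $U^i$ meets $\zeta U^{i'}$ is $\min(2l-1,2v(1-\zeta))$. Hence
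$$I_1=n\sum_{l\ge a}q^{-l},\qquad I_2=n\sum_{\zeta\in\mu_n}\sum_{l\ge a}q^{-l}\min\bigl(2l-1,2v(1-\zeta)\bigr).$$
The term $\zeta=1$ contributes $a-\half+\frac1{q-1}$ to $I_2/2I_1$. This proves the first item.

We have $\sum_{\zeta\ne1}v(1-\zeta)=v(n)$ and $v(1-\zeta_p)=e'$. So $\overline m<a+v(n)$ if $a\le e_d$. The right side of \eqref{second} is a constant times $q^{N(a(\xi)+v(d)-\nu)s}$. For odd $p$ we have $a(\xi)+v(d)=a+v(n)$, and the second item follows. For $p=2$ we have $4\mid n$, and twisting by $\eta$ makes $\xi$ run uniformly over the square roots of $\omega$. Half of these have conductor $2e+1$, and all of them have conductor at least $2a-1$. So the mean of $a(\xi)+v(d)$ is at least $a+v(n)>\overline m$.
\end{proof}

\subsection{Coverings of $GL_2(F)$}
Let $\Sigma$ be a genuine irreducible representation of the torus in the Kazhdan-Patterson $n$-fold cover of $GL_2(F)$ with twisting parameter $c$. Its dimension is $nn_c|nn_c|^{-1/2}$, where $n_c=n/\gcd(n,4c+1)$; see \cite{GSS2}. Let $\omega$ be its linear character and let $D(\Sigma,s,\psi)$ be the determinant of its local coefficients matrix.

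\begin{cor}\label{gl} Suppose that $p$ is odd, $4\mid n$ and $a(\omega)>e_d$. Then
$$D(\Sigma,s,\psi)=\Bigl(\mu(\Sigma,s)^{\frac{1-n}2}\,\gamma(1-ns,\omega^{-1},\psi_n)\Bigr)^{n_c|nn_c|^{-1/2}}.$$
\end{cor}
For $p\nmid n$ this is the formula anticipated in \cite{Sz}, Section 6.5.
\begin{proof}
Intertwining operators and Jacquet integrals commute with restriction to the cover of $SL_2(F)$. Hence $D(\Sigma,s,\psi)$ is the product of the $D_o(\sigma,s,\psi)$ over the constituents $\sigma$ of $\Sigma\circ\mathbf h$, and all the Plancherel measures agree. There are four $\sigma$ with linear character $\omega$, one for each square root $\xi$ of $\omega$. Conjugation by $\operatorname{diag}(x,1)$ twists $\sigma$ by $(x,\cdot)^{\pm1}$, so it permutes these four transitively. Each of them therefore has multiplicity $\dim\Sigma/4N=n_c|n_c|^{-1/2}/2$, which is even.

Let $\eta$ be a ramified quadratic character. Since $-1$ is a square, the case $d=2$ of \cite{Sz}, Theorem 1, gives $W(\xi,\psi_d)W(\xi\eta,\psi_d)=\pm W(\omega,\psi_n)$. So the product of the four factors $W(\xi,\psi_d)$ is $\pm W(\omega,\psi_n)^2$. The even multiplicity removes the sign, and the corollary follows from Theorem \ref{det} and \eqref{tate}.
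\end{proof}

\subsection{A remark on the remaining cases}
We have not determined the root of unity in Theorem \ref{det}(2). It can differ from $1$ only for finitely many triples $(F,n,a(\omega))$, and \eqref{blocks} reduces each of them to a finite computation. For $1\le a(\omega)\le e_d$ and odd $p$, Theorem \ref{degree} disproves \eqref{second} and, together with \eqref{planch}, determines $D_o(\sigma,s,\psi)$ up to a constant of absolute value $1$. We do not have a formula for this constant. We have not treated unramified $\omega$.

\end{document}
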